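\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\kZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{The isothermal theorem\\ without return to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isothermal theorem states that an infinite quantum system, prepared in thermal equilibrium and driven slowly by a local force, follows the instantaneous equilibrium state at the same temperature. Its known proofs assume return to equilibrium. We remove this assumption for free Fermi gases with an arbitrary bounded one-particle Hamiltonian and driving of finite rank. For every protocol that avoids an exceptional set of codimension at least two, which is empty in rank one, the theorem holds if and only if the one-particle spectrum coupled to the drive does not change as a set. The spectral type plays no role. The proof combines a transport equation for the energy distribution with a non-crossing rule inside the essential spectrum. The results apply to the Anderson model in every dimension and at every disorder, and to the XX spin chain in an arbitrary bounded field.
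\end{abstract}

\noindent
{\bf AMS-subject classification:} Primary 82C10; Secondary 81Q10, 47A55, 47B80

\tableofcontents

\section{Introduction and statement of the problem}

We study the limit $\eps\downarrow0$ of the unitary propagator defined by
\begin{equation}\label{1.1}
i\eps\,\partial_sU_\eps(s,r)=H(s)U_\eps(s,r),\quad U_\eps(r,r)=1,\quad s,r\in I:=[0,1].
\end{equation}
Here $H(s)=A+W(s)$, where $A$ is a bounded self-adjoint operator in a separable Hilbert space $\gh$ and $W(s)$ acts in a fixed finite-dimensional subspace. We call the function $W$ a \emph{protocol}. A typical case is a lattice Schr\"odinger operator whose potential is varied at finitely many sites during the physical time $1/\eps$.

Let $H(s)$ be the one-particle Hamiltonian of a Fermi gas which at $s=0$ is in equilibrium at inverse temperature $\beta\in(0,\infty)$ and chemical potential $\mu$. Its initial one-particle density is $f_{\beta,\mu}(H(0))$, where $f_{\beta,\mu}(E)=(1+e^{\beta(E-\mu)})^{-1}$. Thermodynamics predicts that a quasi-static local process in an infinite system is isothermal, that is,
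\begin{equation}\label{1.2}
U_\eps(s,0)f_{\beta,\mu}(H(0))U_\eps(0,s)\longrightarrow f_{\beta,\mu}(H(s)),\qquad \eps\downarrow0,
\end{equation}
and that the work done equals the change of the grand potential. This assertion is called the \emph{isothermal theorem}.

Abou-Salem and Fr\"ohlich \cite{ASF} derived it for general quantum dynamical systems from the gapless adiabatic theorem of Avron and Elgart \cite{AE}. Benoist, Fraas, Jak\v si\'c and Pillet \cite{BFJP} used it to study Landauer's principle, and a recent formulation is due to Jak\v si\'c, Pillet and Tauber \cite[Theorem 3.1]{JPT}. All these results assume that the frozen dynamics has the property of \emph{return to equilibrium}, at least for almost every $s$. A different approach \cite{GLMP} treats weak driving at temperatures which tend to zero with $\eps$. These works leave open whether the isothermal theorem can hold at a fixed temperature when return to equilibrium fails, and what the right hypothesis would then be.

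In a Fermi gas every eigenvector of $H(s)$ has a conserved occupation number, so a single eigenvalue destroys return to equilibrium. The known theorems therefore exclude every medium with localized states. Adiabatic theorems for eigenvectors \cite{Ka,AE,Bo} do not help, since they require a regular family of eigenprojections, and dense point spectrum does not in general provide one. The theorem of Elgart and Schenker \cite{ES} allows any spectral type, but it applies to smoothly conjugate families, whereas here $H(s)$ and $H(0)$ typically have no eigenvalue in common.

Slow driving in dense point spectrum has been discussed from other points of view. For periodically driven systems, Hone, Ketzmerick and Kohn \cite[Proposition IV]{HKK} argued heuristically that a dense set of avoided crossings freezes the quasi-energy in the adiabatic limit. Khemani, Nandkishore and Sondhi \cite{KNS} predicted that a slow local drive moves charge over long distances in an insulator. De Roeck, Elgart and Fraas \cite{DEF} proved hybridization of eigenfunctions in the one-dimensional Anderson model, as well as a local adiabatic theorem for weak driving.

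We solve the problem for Fermi gases with finite rank driving. Let us discard the part of $\gh$ which is not coupled to the drive. We construct an exceptional set of perturbations, depending only on $A$ and on the class of allowed perturbations. It has codimension at least two and is empty in rank one. For every protocol which avoids it we prove
\[
\eqref{1.2}\text{ holds weakly for all }s
\quad\Longleftrightarrow\quad
\text{the set }\sigma(H(s))\text{ does not depend on }s .
\]
In that case the many-body states converge in norm and the work ceases to fluctuate (Theorem \ref{V.1}). The reason is that $U_\eps(0,s)H(s)U_\eps(s,0)-H(0)$ tends to zero in the Hilbert--Schmidt norm (Theorem \ref{IV.1}). This is a rigorous finite rank counterpart of the freezing proposed in \cite{HKK}. We also show that slow driving generically erases local deviations from equilibrium which the frozen dynamics would keep forever (Theorem \ref{V.2}). We obtain no rate of convergence, and we treat neither interacting gases nor the Floquet problem of \cite{HKK}.

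The proof has two steps. First we regard the von Neumann equation as an equation for a single operator in a space of functions of time, as in the evolution semigroup method \cite{How,NZ}. Weak limits in this space commute with $H(s)$, an observation which also underlies Bornemann's approach \cite{Bo}. We deduce that the limiting energy distribution is transported along Lipschitz curves which can move only while they are eigenvalues. Then we show that no such curve can move inside the essential spectrum. This is an analogue of the non-crossing rule of von Neumann and Wigner \cite{vNW}. Its proof uses the irreducibility of a determinant and needs no information on individual eigenfunctions.

Sections 2 and 3 contain these two steps, and Section 4 combines them. In Section 5 we pass to the Fermi gas. Section 6 treats the Anderson model and the XX chain, and shows that an exceptional set is unavoidable.

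\section{Evolution operators in the adiabatic limit}

\subsection{Preliminaries}

We write $\gS_1$ and $\gS_2$ for the trace class and the Hilbert--Schmidt class, and $\|\cdot\|_2$ for the norm of $\gS_2$. In this section $W\in C^1(I,\gS_1)$ is any self-adjoint family, and $L:=\max_s\|W'(s)\|$. All spectra $\sigma(H(s))$ lie in one compact interval. Functions $f\in C^\infty(\bR)$ are real, and we may always cut them off outside that interval.

\begin{lem}\label{II.1}
For $f\in C^\infty(\bR)$ the derivative $F(s):=\frac{d}{ds}f(H(s))$ exists and is continuous in $\gS_1$, and
\begin{equation}\label{2.1}
U_\eps(r,s)f(H(s))U_\eps(s,r)-f(H(r))=\int_r^sU_\eps(r,t)F(t)U_\eps(t,r)\,dt .
\end{equation}
If a bounded operator $\rho$ commutes with $H(s)$, then
\begin{equation}\label{2.2}
\tr\bigl(\rho F(s)\bigr)=\tr\bigl(\rho f'(H(s))W'(s)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $f(E)=\int\hat f(\tau)e^{i\tau E}d\tau$ with a Schwartz function $\hat f$. Duhamel's formula gives
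\[
F(s)=\int_\bR i\tau\hat f(\tau)\int_0^1e^{i\theta\tau H(s)}W'(s)e^{i(1-\theta)\tau H(s)}\,d\theta\,d\tau .
\]
This yields the first claim and, by cyclicity of the trace, \eqref{2.2}. Since $f(H(s))$ commutes with $H(s)$, differentiation in $s$ gives \eqref{2.1}.
\end{proof}

\subsection{Characteristics}

\begin{defi}\label{II.2}
A Lipschitz function $e:I\to\bR$ is a \emph{characteristic} of the family $H(s)$ if
\begin{enumerate}
\item[(i)] $e(s)\in\sigma(H(s))$ for all $s\in I$,
\item[(ii)] for a.e.\ $s$ with $e'(s)\ne0$, the number $e(s)$ is an eigenvalue of $H(s)$.
\end{enumerate}
\end{defi}

Fix $r\in I$ and a unit vector $\psi$. Put $\psi_\eps(s)=U_\eps(s,r)\psi$ and $\rho_\eps(s)=|\psi_\eps(s)\rangle\langle\psi_\eps(s)|$. Let $m^\eps_s$ be the spectral measure of $H(s)$ in the vector $\psi_\eps(s)$.

\begin{prop}\label{II.3}
Every sequence $\eps\downarrow0$ has a subsequence along which $m_s^\eps\to m_s$ weakly for every $s\in I$, and $\rho_\eps\to\rho$ weakly in $L^2(I,\gS_2)$. The limits have the following properties.
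\begin{enumerate}
\item[(i)] For a.e.\ $s$ the operator $\rho(s)$ is non-negative, belongs to $\gS_1$ and commutes with $H(s)$. The measure $\nu_s(S):=\tr\bigl(\rho(s)1_S(H(s))\bigr)$ is carried by the eigenvalues of $H(s)$, and $\nu_s\le m_s$.
\item[(ii)] There is a probability measure $\eta$ on $C(I)$ such that $\eta$-almost every $e$ is a characteristic and, for each $s$, the law of $e(s)$ is $m_s$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{2.1} we have
\begin{equation}\label{2.3}
\int f\,dm_s^\eps-\int f\,dm_r^\eps=\int_r^s\tr\bigl(\rho_\eps(t)F(t)\bigr)\,dt ,\qquad f\in C^\infty(\bR).
\end{equation}
The left-hand side is thus Lipschitz in $s$, uniformly in $\eps$. The Arzel\`a--Ascoli theorem and a diagonal argument give the limits $m_s$. They are probability measures, weakly continuous in $s$ and supported in $\sigma(H(s))$. The functions $\rho_\eps$ have norm one in the Hilbert space $L^2(I,\gS_2)$. Hence a further subsequence has a weak limit $\rho$, and $\rho(s)\ge0$ a.e.

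(i) In $L^2(I,\gS_2)$ consider the evolution operator
\[
\mathcal K_\eps=\eps\,\partial_s+i\mathcal L,\qquad(\mathcal LX)(s)=[H(s),X(s)] .
\]
The operator $\mathcal L$ is bounded, and $\mathcal K_\eps\rho_\eps=0$. Since $\eps\partial_s\rho_\eps\to0$ in the sense of distributions, we get $\mathcal L\rho=0$. So $\rho(s)$ commutes with $H(s)$ for a.e.\ $s$.

Let $g\ge0$ be continuous, let $Q$ be an orthogonal projection of finite rank, and put $C(s)=g(H(s))^{1/2}Q\,g(H(s))^{1/2}$. Then $\tr(\rho_\eps(s)C(s))\le\int g\,dm_s^\eps$. Integrating against non-negative functions of $s$ and passing to the limit, we find $\tr(\rho(s)C(s))\le\int g\,dm_s$ for a.e.\ $s$. Now let $Q\uparrow1$ along a sequence, and let $g$ run through a countable dense family containing $g=1$. This gives $\rho(s)\in\gS_1$ and $\nu_s\le m_s$ for a.e.\ $s$. The eigenspaces of $\rho(s)$ for non-zero eigenvalues are finite-dimensional and invariant under $H(s)$. They are therefore spanned by eigenvectors of $H(s)$, which proves (i).

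(ii) Define $j_s(S):=\tr\bigl(\rho(s)1_S(H(s))W'(s)\bigr)$. Since $\rho(s)1_S(H(s))\ge0$, this is a real measure with $|j_s|\le L\nu_s\le Lm_s$. By \eqref{2.2} and \eqref{2.3},
\begin{equation}\label{2.4}
\int f\,dm_s-\int f\,dm_r=\int_r^s\!\int f'\,dj_t\,dt .
\end{equation}
Let $\mathcal E$ be the set of pairs $(s,E)$ such that $E$ is an eigenvalue of $H(s)$. It is an $F_\sigma$ set. Indeed, for fixed $\varphi\in\gh$ and $c>0$, the pairs which admit an eigenvector $u$ with $\|u\|\le1$ and $|\langle\varphi,u\rangle|\ge c$ form a closed set, by weak compactness. The measure $j_s(dE)\,ds$ is carried by $\mathcal E$. The Radon--Nikodym theorem gives a Borel function $b$ with
\[
j_s(dE)\,ds=b(s,E)\,m_s(dE)\,ds,\qquad|b|\le L,\qquad b=0\ \text{ outside }\mathcal E .
\]
Thus \eqref{2.4} is the continuity equation $\partial_sm+\partial_E(bm)=0$.

We apply the superposition principle \cite[Theorem 8.2.1]{AGS}. It states that a weakly continuous family of probability measures solving this equation with a bounded Borel field $b$ is the family of time marginals of a probability measure $\eta$ on absolutely continuous solutions of $e'(s)=b(s,e(s))$. Such solutions are Lipschitz and satisfy Definition \ref{II.2}(ii). For $\eta$-a.e.\ $e$ we have $e(s)\in\sigma(H(s))$ for all rational $s$, and by continuity for all $s$.
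\end{proof}

For $f\in C^\infty(\bR)$ we set
\[
D^f_\eps(s):=U_\eps(s,0)f(H(0))U_\eps(0,s)-f(H(s)).
\]

\begin{theo}\label{II.4}
Let $f\in C^\infty(\bR)$.
\begin{enumerate}
\item[(i)] If $f\circ e$ is constant for every characteristic $e$, then $D_\eps^f(s)\to0$ weakly for each $s\in I$.
\item[(ii)] If $D^f_\eps(s)\to0$ weakly for each $s\in I$, then
\begin{equation}\label{2.5}
\lim_{\eps\downarrow0}\ \sup_{s\in I}\|D_\eps^f(s)\|_2=0 .
\end{equation}
\end{enumerate}
\end{theo}

\begin{proof}
(i) With the notation above, $\langle\psi,D_\eps^f(r)\psi\rangle=\int f\,dm_0^\eps-\int f\,dm_r^\eps$. By Proposition \ref{II.3} every limit point of this expression has the form $\int\bigl(f(e(0))-f(e(r))\bigr)\,d\eta(e)$, which is zero. Since $r$ and $\psi$ are arbitrary, polarization gives (i).

(ii) By \eqref{2.1},
\[
U_\eps(0,s)D_\eps^f(s)U_\eps(s,0)=-\int_0^sU_\eps(0,t)F(t)U_\eps(t,0)\,dt .
\]
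Differentiating the trace of the square of this operator, we obtain
\[
\|D_\eps^f(s)\|_2^2=-2\int_0^s\tr\bigl(D_\eps^f(t)F(t)\bigr)\,dt .
\]
The operators $D^f_\eps(t)$ are uniformly bounded and tend weakly to zero, while $F(t)\in\gS_1$ does not depend on $\eps$. Hence the integrand tends to zero boundedly, and \eqref{2.5} follows.
\end{proof}

\section{A non-crossing rule in the essential spectrum}

\subsection{The Weyl function}

Let $\gk\subset\gh$ have an orthonormal basis $u_1,\dots,u_n$, and let $\Pi$ be the orthogonal projection onto $\gk$. Operators in $\gk$ are extended by zero to $\gh$. In Sections 3--5 we assume that $\gk$ is \emph{cyclic} for $A$; Remark \ref{V.3} explains the general case. We put $\Sigma:=\sigma_{\rm ess}(A)$.

\begin{defi}\label{III.1}
A \emph{control space} $\kV$ is one of the following real vector spaces:
\begin{enumerate}
\item[(V1)] all self-adjoint operators in $\gk$;
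\item[(V2)] all real diagonal matrices in the basis $u_1,\dots,u_n$, provided the graph on $\{1,\dots,n\}$ whose edges are the pairs with $\langle u_i,Au_j\rangle\ne0$ is connected.
\end{enumerate}
\end{defi}

We fix a control space and write $N=\dim\kV$. With respect to $\gh=\gk\oplus\gk^\perp$ let
\[
A=\begin{pmatrix}A_0&B^*\\ B&C\end{pmatrix},\qquad M(z):=A_0-z-B^*(C-z)^{-1}B,\quad\operatorname{Im}z>0 .
\]
The Schur complement formula reads
\begin{equation}\label{3.1}
\Pi(A+v-z)^{-1}\!\upharpoonright\gk=(v+M(z))^{-1},\qquad v\in\kV .
\end{equation}
The entries of $M$ are linear combinations of Herglotz functions, hence of bounded type. Therefore $M(E):=M(E+i0)$ exists for a.e.\ $E$, and an entry which is not identically zero has non-zero boundary values a.e. We define a complex polynomial on $\kV$ by
\begin{equation}\label{3.2}
p_E(v):=\det(v+M(E))=\det v+q_E(v).
\end{equation}
Here $\det v$ is real and homogeneous of degree $n$, and $q_E$ belongs to the space $\mathcal P$ of complex polynomials on $\kV$ of degree at most $n-1$.

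\begin{lem}\label{III.2}
There is a Borel set $X\subset\bR$ of full measure such that, for $E\in X$,
\begin{enumerate}
\item[(i)] $M(E)$ exists and $p_E$ is irreducible over $\bC$,
\item[(ii)] if $v\in\kV$ and $E$ is an eigenvalue of $A+v$, then $p_E(v)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In case (V1) the complexification of $\kV$ is the space of all matrices. So $p_E$ is a translate of the generic determinant, which is irreducible.

In case (V2), for each edge $\{i,j\}$ we have $M_{ij}(z)\to\langle u_i,Au_j\rangle\ne0$ as $z\to\infty$. Hence for a.e.\ $E$ we have $M_{ij}(E)M_{ji}(E)\ne0$ on all edges. Suppose that such a $p_E$ has two non-constant factors. It has degree one in each diagonal entry $v_k$, so each $v_k$ occurs in exactly one factor. By connectedness there is an edge $\{i,j\}$ with $v_i$ and $v_j$ in different factors. The coefficient of $\prod_{k\ne i,j}v_k$ in $p_E$ is
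\[
(v_i+M_{ii}(E))(v_j+M_{jj}(E))-M_{ij}(E)M_{ji}(E).
\]
It must be a polynomial in $v_i$ times a polynomial in $v_j$. This forces $M_{ij}(E)M_{ji}(E)=0$, a contradiction.

(ii) An eigenvector of $A+v$ orthogonal to $\gk$ would be an eigenvector of $A$ orthogonal to $\gk$. Cyclicity excludes this, so $\Pi1_{\{E\}}(A+v)\Pi\ne0$. Consequently \eqref{3.1} is unbounded at $z=E+iy$ as $y\downarrow0$, and $v+M(E)$ is not invertible.
\end{proof}

\begin{lem}\label{III.3}
There is no non-empty open interval $J\subset\Sigma$ on which $\tr M(E)$ is a.e.\ real and essentially bounded.
\end{lem}

\begin{proof}
Write $\phi(z):=\tr B^*(C-z)^{-1}B=\int(x-z)^{-1}d\kappa(x)$ with a positive measure $\kappa$. Since $\gk$ is cyclic for $A$, the range of $B$ is cyclic for $C$. Hence
\[
\operatorname{supp}\kappa=\sigma(C)\supset\sigma_{\rm ess}(C)=\Sigma .
\]
If $J$ were as in the statement, then $\phi(E+i0)+c>0$ a.e.\ on $J$ for some real $c$. The function $\arg(\phi+c)$ is bounded and harmonic, so it is the Poisson integral of its boundary values, which vanish a.e.\ on $J$. It therefore extends continuously by zero to $J$. By reflection, $\log(\phi+c)$ extends holomorphically across $J$ with real values. The Stieltjes inversion formula now gives $\kappa(J)=0$, a contradiction.
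\end{proof}

\subsection{The exceptional set}

For $E_0\in\bR$ let $Y(E_0)$ be the set of all $y\in\kV$ for which there are $\delta>0$ and a function $y(\cdot):(E_0,E_0+\delta)\to\kV$ such that
\begin{equation}\label{3.3}
p_E(y(E))=0\ \text{ for a.e. }E,\qquad\lim_{E\downarrow E_0}y(E)=y .
\end{equation}
In a spectral gap the real zero set of $p_E$ is a hypersurface which moves continuously with $E$, apart from poles of $M$. The next lemma shows that inside $\Sigma$ only a set of codimension two can be followed continuously. Sets of negative dimension are understood to be empty.

\begin{lem}\label{III.4}
Let $E_0\in X\cap\inte\Sigma$ be a point of approximate continuity of $M$. Then $Y(E_0)$ is contained in a real algebraic set of dimension at most $N-2$.
\end{lem}

\begin{proof}
Let $y\in Y(E_0)$. By approximate continuity there are $E_k\downarrow E_0$ with $M(E_k)\to M(E_0)$ and $p_{E_k}(y(E_k))=0$. Hence $p_{E_0}$ vanishes on $Y(E_0)$.

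We claim that some non-zero $q\in\mathcal P$ also vanishes on $Y(E_0)$. Suppose not. As $\mathcal P$ is finite-dimensional, there are $y_1,\dots,y_l\in Y(E_0)$ such that $q\mapsto(q(y_i))_{i\le l}$ is injective on $\mathcal P$. Let $y_i(\cdot)$ be corresponding functions \eqref{3.3}, and fix a norm on $\mathcal P$. By continuity there are $c,\delta>0$ such that $J=(E_0,E_0+\delta)\subset\Sigma$, the functions $y_i(\cdot)$ are bounded on $J$, and
\begin{equation}\label{3.4}
\|q\|\le c\max_i|q(y_i(E))|,\qquad q\in\mathcal P,\quad E\in J .
\end{equation}
By \eqref{3.2} and \eqref{3.3}, for a.e.\ $E\in J$ and all $i$,
\[
q_E(y_i(E))=-\det y_i(E).
\]
The right-hand side is bounded and real. Applying \eqref{3.4} to $q_E$, we see that $q_E$ is essentially bounded on $J$. Applying it to the imaginary part of $q_E$, we see that $q_E$ is a real polynomial for a.e.\ $E\in J$. But $\Pi\in\kV$, and $\tr M(E)$ is the coefficient of $\lambda^{n-1}$ in $q_E(\lambda\Pi)$. This contradicts Lemma \ref{III.3} and proves the claim.

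The polynomial $p_{E_0}$ is irreducible of degree $n$, and $q\neq0$ has smaller degree, so they are coprime. Their common complex zeros thus form a variety of complex dimension at most $N-2$. Its real points form a real algebraic set of dimension at most $N-2$, and this set contains $Y(E_0)$.
\end{proof}

A measurable function is approximately continuous almost everywhere. So we can choose a countable set $X_0$, dense in $\inte\Sigma$, of points to which Lemma \ref{III.4} applies. We define the \emph{exceptional set} $\kZ\subset\kV$ as the union of the corresponding algebraic sets. It depends only on $A$ and $\kV$. It is empty if $n=1$ or if $\Sigma$ has no interior.

\begin{theo}\label{III.5}
Let $W\in C^1(I,\kV)$ and $W(I)\cap\kZ=\emptyset$. Then every characteristic of $H(s)=A+W(s)$ which takes a value in $\inte\Sigma$ is constant.
\end{theo}

\begin{proof}
Otherwise the range of some characteristic $e$ contains an interval $[E_0,E_1]$ with $E_0\in X_0$ and $E_1>E_0$. Choose $s_0,s_1$ with $e(s_0)=E_0$ and $e(s_1)=E_1$. For $E\in(E_0,E_1)$ let $\tau(E)$ be the solution of $e(s)=E$ between $s_0$ and $s_1$ which is closest to $s_0$. By the intermediate value theorem $\tau$ is monotone. Hence it has a limit $\tau_0$ as $E\downarrow E_0$.

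Let $S$ be the set of $s$ for which $e(s)$ is not an eigenvalue of $H(s)$. Since $e$ is Lipschitz and $e'=0$ a.e.\ on $S$, the set $e(S)$ has measure zero. So for a.e.\ $E\in(E_0,E_1)$ the number $E$ is an eigenvalue of $A+W(\tau(E))$. By Lemma \ref{III.2}(ii) the function $y(E)=W(\tau(E))$ satisfies \eqref{3.3}. Therefore $W(\tau_0)\in Y(E_0)\subset\kZ$, contrary to the assumption.
\end{proof}

\begin{cor}\label{III.6}
For every $W\in C^1(I,\kV)$ and a.e.\ $v\in\kV$, the protocol $v+W$ avoids $\kZ$.
\end{cor}

\begin{proof}
A real algebraic set of dimension at most $N-2$ is a finite union of smooth manifolds of dimension at most $N-2$, see \cite[Chapter 2]{BCR}. Hence $\kZ-W(I)$ is a countable union of $C^1$ images of manifolds of dimension at most $N-1$, and has measure zero.
\end{proof}

\subsection{Common eigenvalues}

The following fact will be needed only for initial states out of equilibrium.

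\begin{prop}\label{III.7}
Let $0\ne w\in\kV$. For a.e.\ $v\in\kV$, and for every $v$ if $n=1$, the operators $A+v$ and $A+v+w$ have no common eigenvalue.
\end{prop}

\begin{proof}
Eigenvectors $\varphi,\psi$ of the two operators for a common eigenvalue satisfy $\langle\varphi,w\psi\rangle=0$. If $n=1$, one of them is then orthogonal to $\gk$, which is impossible.

In general, the polynomials $p_E$ and $p_E(\cdot+w)$, $E\in X$, are irreducible and have the same leading part. If they were equal, $p_E$ would be constant in the direction $w$, and so would $\det v$. Then $\tr(v^{-1}w)=0$ for all invertible $v\in\kV$, and $v=(1+tw)^{-1}$ with small $t$ gives $w=0$. So the two polynomials are coprime.

Write $v=v_0+\lambda\Pi$ with $v_0$ in a fixed complement of $\bR\Pi$. Both polynomials are monic in $\lambda$. Their resultant $R_E(v_0)$ with respect to $\lambda$ is therefore a non-zero polynomial in $v_0$. By Fubini's theorem the set
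\[
S(v_0):=(\bR\setminus X)\cup\{E\in X:R_E(v_0)=0\}
\]
has measure zero for a.e.\ $v_0$. By Lemma \ref{III.2}(ii) it contains all common eigenvalues, for every $\lambda$. The spectral averaging bound
\[
\int_\bR\tr\bigl(\Pi\,1_S(A+v_0+\lambda\Pi)\bigr)\,d\lambda\le n|S|,
\]
valid for Borel sets $S$ \cite{CH}, together with cyclicity shows that for a.e.\ $\lambda$ the operator $A+v_0+\lambda\Pi$ has no eigenvalue in $S(v_0)$. Finally, the pairs $(v,w)$ with a common eigenvalue form an $F_\sigma$ set, by the argument used for $\mathcal E$. So Fubini's theorem applies once more.
\end{proof}

\section{The adiabatic limit for finite rank driving}

\begin{theo}\label{IV.1}
Let $W\in C^1(I,\kV)$ avoid $\kZ$.
\begin{enumerate}
\item[(i)] If $f\in C^\infty(\bR)$ and $f'=0$ outside $\inte\Sigma$, then \eqref{2.5} holds.
\item[(ii)] The set $\sigma(H(s))$ is independent of $s$ if and only if
\begin{equation}\label{4.1}
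\lim_{\eps\downarrow0}\ \sup_{s\in I}\bigl\|U_\eps(0,s)H(s)U_\eps(s,0)-H(0)\bigr\|_2=0 .
\end{equation}
In this case all characteristics are constant.
\end{enumerate}
\end{theo}

\begin{proof}
(i) By Theorem \ref{III.5} a characteristic is either constant or has as its range an interval on which $f'=0$. Theorem \ref{II.4} applies.

(ii) Let the spectrum be independent of $s$. The range of a non-constant characteristic would be an interval in $\sigma(H(0))$, and its interior would lie in $\sigma_{\rm ess}(H(0))=\Sigma$. Theorem \ref{III.5} excludes this. Now Theorem \ref{II.4} with $f(E)=E$ gives \eqref{4.1}. Conversely, \eqref{4.1} exhibits $H(0)$ as a norm limit of unitary conjugates of $H(s)$, so the two spectra coincide.
\end{proof}

By the Weyl--von Neumann theorem, two self-adjoint operators with the same spectrum and no isolated eigenvalues are unitarily equivalent up to an arbitrarily small Hilbert--Schmidt error. Theorem \ref{IV.1} shows that slow driving produces such an equivalence. An eigenvector embedded in $\inte\Sigma$ keeps its energy, even when this energy is no longer an eigenvalue. This forces it to escape.

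\begin{theo}\label{IV.2}
Let $W\in C^1(I,\kV)$ avoid $\kZ$, and let $\sigma(H(s))$ be independent of $s$. Assume that for a.e.\ $s$ the operators $H(s)$ and $H(0)$ have no common eigenvalue. Then
\begin{equation}\label{4.2}
\lim_{\eps\downarrow0}\int_0^1|\langle\varphi,U_\eps(s,0)\psi\rangle|^2\,ds=0,\qquad\varphi,\psi\in\gh .
\end{equation}
\end{theo}

\begin{proof}
Let $\|\psi\|=1$ and apply Proposition \ref{II.3} with $r=0$. All characteristics are constant, so $m_s=m_0$, the spectral measure of $H(0)$ in $\psi$. For a.e.\ $s$ the countable set of eigenvalues of $H(s)$ has $m_0$-measure zero. Since it carries $\nu_s\le m_0$, we get $\tr\rho(s)=0$. Thus $\rho_\eps\to0$ weakly in $L^2(I,\gS_2)$. Testing with $|\varphi\rangle\langle\varphi|$ gives \eqref{4.2}.
\end{proof}

\begin{rem}\label{IV.3}
Suppose that $W(s)\ne W(0)$ for a.e.\ $s$. By Proposition \ref{III.7} and Fubini's theorem, the hypothesis on common eigenvalues holds for a.e.\ translate $v+W$. If $n=1$, it holds for $W$ itself.
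\end{rem}

\section{Isothermal processes in Fermi gases}

\subsection{Equilibrium initial states}

Let $\mathfrak A$ be the CAR algebra over $\gh$, with annihilation operators $a(\varphi)$. For $0\le T\le1$ let $\omega_T$ be the gauge-invariant quasi-free state with $\omega_T(a^*(\varphi)a(\psi))=\langle\psi,T\varphi\rangle$. Powers and St{\o}rmer \cite[Section 4]{PS} proved that, with a universal constant $c$,
\begin{equation}\label{5.1}
\|\omega_S-\omega_T\|\le c\,\bigl(\|\sqrt S-\sqrt T\|_2+\|\sqrt{1-S}-\sqrt{1-T}\|_2\bigr).
\end{equation}
Fix $\beta\in(0,\infty)$ and $\mu\in\bR$, and put $f=f_{\beta,\mu}$. The instantaneous equilibrium state is $\omega^{\rm eq}_s:=\omega_{f(H(s))}$. The Heisenberg evolution is the automorphism $\gamma_s^\eps$ given by $\gamma^\eps_s(a(\varphi))=a(U_\eps(0,s)\varphi)$. The evolved state $\omega_0^{\rm eq}\circ\gamma_s^\eps$ is quasi-free with density
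\[
T_\eps(s)=U_\eps(s,0)f(H(0))U_\eps(0,s).
\]
The work done up to time $s$ is the second quantization $d\Gamma(G_\eps(s))\in\mathfrak A$ of the trace class operator
\[
G_\eps(s):=U_\eps(0,s)H(s)U_\eps(s,0)-H(0).
\]
The change of the grand potential is
\[
\Omega(s):=\tr\bigl(g(H(s))-g(H(0))\bigr),\qquad g(E)=-\beta^{-1}\log\bigl(1+e^{-\beta(E-\mu)}\bigr).
\]

\begin{theo}\label{V.1}
Let $W\in C^1(I,\kV)$ avoid $\kZ$. The following are equivalent:
\begin{enumerate}
\item[(i)] the set $\sigma(H(s))$ is independent of $s$;
\item[(ii)] $\omega_0^{\rm eq}(\gamma_s^\eps(O))\to\omega_s^{\rm eq}(O)$ as $\eps\downarrow0$, for all $s\in I$ and $O\in\mathfrak A$;
\item[(iii)] $\sup_{s\in I}\|\omega_0^{\rm eq}\circ\gamma_s^\eps-\omega_s^{\rm eq}\|\to0$ as $\eps\downarrow0$.
\end{enumerate}
If they hold, then in the state $\omega_0^{\rm eq}$ the mean of the work tends to $\Omega(s)$ and its variance tends to zero, uniformly in $s$.
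\end{theo}

\begin{proof}
Assume (i), so that \eqref{4.1} holds. Recall that $\|h(P)-h(Q)\|_2\le\|h'\|_\infty\|P-Q\|_2$ for self-adjoint $P,Q$ and Lipschitz $h$. Taking $h=\sqrt f$ and $h=\sqrt{1-f}$ and using \eqref{5.1}, we obtain (iii). Clearly (iii) implies (ii).

Assume (ii). Quadratic observables show that $D_\eps^f(s)\to0$ weakly for each $s$. By Theorem \ref{II.4}(ii) the convergence holds in norm. Hence $f(H(s))$ and $f(H(0))$ have the same spectrum. As $f$ is injective, (i) follows.

By \eqref{2.1} the mean work is
\[
\tr\bigl(f(H(0))G_\eps(s)\bigr)=\int_0^s\tr\bigl(T_\eps(t)W'(t)\bigr)\,dt .
\]
It tends uniformly to $\int_0^s\tr\bigl(f(H(t))W'(t)\bigr)\,dt$. Since $g'=f$, this integral equals $\Omega(s)$ by \eqref{2.2} with $\rho=1$. The variance is
\[
\tr\bigl(f(H(0))G_\eps(s)(1-f(H(0)))G_\eps(s)\bigr)\le\|G_\eps(s)\|_2^2,
\]
which tends to zero by \eqref{4.1}.
\end{proof}

\subsection{Initial states out of equilibrium}

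A state is called \emph{normal} if it is given by a density matrix in the GNS representation of $\omega_0^{\rm eq}$. All local perturbations of $\omega_0^{\rm eq}$ are normal.

\begin{theo}\label{V.2}
Under the assumptions of Theorem \ref{IV.2}, every normal state $\omega$ satisfies
\begin{equation}\label{5.2}
\lim_{\eps\downarrow0}\int_0^1\bigl|\omega(\gamma_s^\eps(O))-\omega_s^{\rm eq}(O)\bigr|\,ds=0,\qquad O\in\mathfrak A .
\end{equation}
\end{theo}

\begin{proof}
By linearity and norm approximation we may assume that $O$ is a monomial in creation and annihilation operators, and that $\omega=\omega_0^{\rm eq}(P^*\cdot P)$ for a polynomial $P$ with $\omega_0^{\rm eq}(P^*P)=1$. Expand $\omega_0^{\rm eq}(P^*\gamma_s^\eps(O)P)$ by Wick's rule. The pairings which do not join $\gamma_s^\eps(O)$ to $P$ or $P^*$ add up to $\omega_0^{\rm eq}(\gamma_s^\eps(O))$. This tends to $\omega_s^{\rm eq}(O)$ by Theorem \ref{V.1}. Each remaining non-zero term contains a factor $\langle\varphi,U_\eps(s,0)\psi\rangle$, or its conjugate, with fixed vectors $\varphi,\psi$. The other factors are bounded, so these terms tend to zero in $L^1(I)$ by \eqref{4.2}.
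\end{proof}

\begin{rem}\label{V.3}
If $\gk$ is not cyclic, let $\gh_c$ be the smallest closed $A$-invariant subspace containing $\gk$. It reduces every $H(s)$, and on $\gh_c^\perp$ we have $H(s)=A$ and $D_\eps^f=0$. Hence Theorems \ref{IV.1} and \ref{V.1} remain true on $\gh$ if $\Sigma$, $\kZ$ and $\sigma(H(s))$ refer to the restrictions to $\gh_c$. The same holds for Theorems \ref{IV.2} and \ref{V.2} if $A$ has no eigenvector in $\gh_c^\perp$, since \eqref{4.2} on $\gh_c^\perp$ is then Wiener's theorem.
\end{rem}

\section{Examples}

\subsection{The Anderson model}

Let $\Delta$ be the adjacency operator of $\bZ^d$, $d\ge1$. Let $V(x)$, $x\in\bZ^d$, be independent random variables with a common absolutely continuous law whose support is a compact interval $[a,b]$. Let $\Lambda\subset\bZ^d$ be finite, and let $w\in C^1(I,\bR^\Lambda)$ be deterministic with $w(0)=0$. In $\ell^2(\bZ^d)$ we consider
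\begin{equation}\label{6.1}
H(s)=\Delta+V+w(s).
\end{equation}
Almost surely $\sigma(H(0))=\Sigma_0:=[a-2d,b+2d]$, see \cite{AW}. We use two further results, due to Jak\v si\'c and Last. Almost surely the spectral measures of $H(0)$ in the vectors $\delta_x$, $x\in\bZ^d$, are mutually equivalent \cite{JL1}, and the singular spectrum of $H(0)$ is simple \cite{JL2}.

Enlarge $\Lambda$ to a cube, and take $\gk=\ell^2(\Lambda)$ with the control space (V2). Put
\[
A=\Delta+V1_{\bZ^d\setminus\Lambda},\qquad v=V1_\Lambda,\qquad W=v+w .
\]
Equivalence of the spectral measures shows that $H(0)\!\upharpoonright\gh_c$ has spectrum $\Sigma_0$, so $\Sigma=\Sigma_0$. Hence $\sigma(H(s)\!\upharpoonright\gh_c)$ is independent of $s$ if and only if $\sigma(H(s))\subset\Sigma_0$ for all $s$. Equivalence and simplicity together show that no eigenfunction of $H(0)$ has a zero. So $A$ has no eigenvector in $\gh_c^\perp$.

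Given $A$, the law of $v$ is absolutely continuous. By Corollary \ref{III.6}, $W$ avoids $\kZ$ for a.e.\ $v$. If $w(s)\ne0$ for a.e.\ $s$, Remark \ref{IV.3} applies as well. The condition on the spectra and the conclusions \eqref{4.1} and \eqref{4.2} define Borel events, and the convergence statements of Section 5 follow from the latter two. We can therefore integrate over $A$. In view of Remark \ref{V.3} we have proved the following.

\begin{theo}\label{VI.1}
For the family \eqref{6.1} the following holds almost surely, for all $\beta\in(0,\infty)$ and $\mu\in\bR$.
\begin{enumerate}
\item[(i)] The isothermal theorem, in either of the forms (ii) and (iii) of Theorem \ref{V.1}, holds if and only if $\sigma(H(s))\subset\Sigma_0$ for all $s$. In particular it holds if $V(x)+w(s)(x)\in[a,b]$ for all $x\in\Lambda$ and $s\in I$.
\item[(ii)] If it holds and $w(s)\ne0$ for a.e.\ $s$, then \eqref{5.2} holds for every normal initial state.
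\end{enumerate}
\end{theo}

Neither localization nor its absence is assumed here. Suppose that the law of $V(x)$ has a bounded density, and that $d=1$ or the disorder is strong. Then almost surely $H(s)$ has pure point spectrum for a.e.\ $s$ \cite{AW}. The frozen gas has a complete family of conserved occupation numbers, and the hypotheses of \cite{ASF,BFJP,JPT} fail at almost every instant. Under slow driving it nevertheless acts as its own heat bath.

\subsection{A spin chain and an exceptional protocol}

Consider the XX chain on $\bN$ with the formal Hamiltonian
\[
\sum_{j\ge1}\bigl(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++h_j\sigma_j^+\sigma_j^-\bigr),
\]
where $(h_j)$ is a bounded real sequence and the boundary field $h_1=h_1(s)$ is driven. The Jordan--Wigner transformation identifies the spin algebra with the CAR algebra over $\ell^2(\bN)$. The one-particle Hamiltonian $H(s)$ is the Jacobi matrix with diagonal $(h_j)$ and off-diagonal entries $1$. The vector $\delta_1$ is cyclic and $n=1$, so $\kZ=\emptyset$. Theorem \ref{V.1} gives a statement without exceptions.

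\begin{theo}\label{VI.2}
For every bounded field and every $h_1\in C^1(I)$, the isothermal theorem holds for the XX chain if and only if the spectrum of the Jacobi matrix $H(s)$ is independent of $s$.
\end{theo}

For a random field as in Section 6.1 this condition holds almost surely, simultaneously for all protocols with values in $[a,b]$. Yet the same chain, frozen and with a bounded density of the field, obeys a Lieb--Robinson bound with zero velocity \cite{HSS}.

In higher rank some protocols must be excluded. Let $\gh=\ell^2(\bN)\oplus\bC$, and let $A$ be the direct sum of the adjacency operator of $\bN$ and zero. Take $u_1=(\delta_1,0)$, $u_2=(0,1)$ and the control space (V1). Then $\gk$ is cyclic. For $W(s)=s|u_2\rangle\langle u_2|$ we have $\sigma(H(s))=[-2,2]$ for all $s\in I$. However, the occupation of $u_2$ stays equal to $f_{\beta,\mu}(0)$, so \eqref{1.2} fails for $s>0$. By Theorem \ref{V.1} this protocol meets $\kZ$.

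\end{document}
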